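\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hodge asymptotics and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

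\begin{abstract}
  We show that the polarized variations of Hodge structure with a
  prescribed maximally unipotent limit are governed by the rational
  points of a projective variety, and that every Diophantine problem
  over $\Q$ arises in this way, in each weight $k\geq 4$. In particular,
  deciding whether a polarized Frobenius module admits any quantum
  correction is equivalent to Hilbert's tenth problem over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A degenerating variation of Hodge structure is approximated by its
nilpotent orbit \cite{Sch}, and nilpotent orbits are described by linear
algebra \cite{CKS}. At a maximally unipotent boundary point of
Hodge-Tate type, this linear algebra is a Frobenius module: an abstract
version of the action of $H^{1,1}$ on the $(p,p)$-cohomology of a
K\"ahler manifold. Mirror symmetry reads the difference between the
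variation and its nilpotent orbit as a generating series of rational
curves \cite{CDGP,Mor,Del}.

Cattani and Fernandez \cite{CF1,CF} made this dictionary precise in all
weights. They proved that the variations with a given Frobenius module
correspond to quantum potentials, that is, to solutions of a graded part
of the WDVV equations. In weight three these equations are empty, and
every convergent series is a potential. From weight four on they form a
nonlinear, overdetermined system. The correspondence leaves open what
its solutions are, and even whether there is any besides the classical
one.

Questions of this kind have been studied from both sides. Integral
manifolds of Griffiths' differential system and their rigidity are the
subject of \cite{CKT,Rob}, and the limits of their tangent spaces at the
boundary are considered in \cite{FC}. On the quantum side, Kontsevich and
Manin \cite{KM} used the WDVV equations to recover Gromov-Witten
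invariants from a smaller set of them, and Fernandez and Pearlstein
\cite{FP} passed from deformations of Frobenius modules to Frobenius
manifolds. In this paper we show that the existence of quantum
corrections is a problem in arithmetic. To a Frobenius module $V$ we
attach a projective variety $\Xi(V)$. A potential is determined by its
coefficients on the rays through the rational points of $\Xi(V)$, and a
nonclassical potential exists exactly when one of these rays lies in the
positive orthant.

Our main result is that the Hodge-Riemann relations place no restriction
on the resulting Diophantine problem. Given $k\geq4$ and a projective
variety $Y$ over $\Q$, we construct a rational nilpotent orbit of weight
$k$ which is the limit of some variation other than itself if and only
if $Y$ has a rational point. When $k$ is odd we find all the variations
with this limit: they depend on one free function of one variable for
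each point of $Y(\Q)$. Together with the recent negative solution of
Hilbert's tenth problem over $\Q$ \cite{OAI,BB}, this shows that no
algorithm can tell whether a polarized Frobenius module of weight $k$
has a quantum deformation. The bound $k\geq4$ is sharp.

The paper is arranged as follows. In \S\ref{sec:prelim} we recall the
correspondence of \cite{CF}. The variety $\Xi(V)$ is introduced in
\S\ref{sec:char}, where Theorem~\ref{th:char} relates it to quantum
potentials. Section~\ref{sec:algebras} gives a way of building polarized
Frobenius modules out of totally real fields. The main result,
Theorem~\ref{th:main}, is proved in \S\ref{sec:points}, and
\S\ref{sec:undecidable} draws the consequences for decidability.

The idea of turning a Diophantine equation into a differential equation,
by substituting the operators $q_j\,\partial/\partial q_j$ for its
variables, goes back to Adler \cite{Adl} and to Denef and Lipshitz
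\cite{DL}. Here the differential system is fixed in advance, and the
equation has to be encoded in a single polarized mixed Hodge structure,
with no initial conditions imposed and no unwanted solutions allowed.
We work with abstract Frobenius modules, as in \cite{CF}. We do not
claim that our examples are cohomology rings of manifolds, and we do not
address whether the $A$-model variation of a Calabi-Yau manifold is of
geometric origin.

\section{Preliminaries}
\label{sec:prelim}

We collect here the facts we need from \cite{CF}, to which we refer for
proofs. We write $V^p$ for the space denoted there by $V_{2p}$, and
$\N=\{0,1,2,\dots\}$.

\begin{definition}
  A \emph{Frobenius module} of weight $k$ is a finite-dimensional graded
  vector space $V=\oplus_{p=0}^kV^p$, with $V^0=\C e$, together with a
  nondegenerate symmetric form $\CB$ pairing $V^p$ with $V^{k-p}$ and a
  graded action of $\Sym V^1$. The operator $L_x$ by which $x\in V^1$
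  acts is required to be self-adjoint and to satisfy $L_xe=x$. We call
  $V$ \emph{cyclic} if it is generated by $e$.
\end{definition}

A cyclic module is a graded algebra generated by $V^1$, with unit $e$.

Suppose that $V$ is defined over $\R$ and let $w\in V^1_\R$. For
$0\leq p\leq k/2$ consider the form $B_p(u,v):=\CB(u,L_w^{k-2p}v)$ on
$V^p_\R$. We say that $w$ \emph{polarizes} $V$ if each $B_p$ is
nondegenerate and $(-1)^pB_p$ is positive definite on the orthogonal
complement of $L_wV_\R^{p-1}$. These are the Hard Lefschetz property and
the Hodge-Riemann relations. Since $L_w$ carries $B_{p-1}$ to $B_p$, an
equivalent condition, familiar from \cite{McM}, is that the $B_p$ be
nondegenerate and that their signatures satisfy
\begin{equation}\label{eq:signature}
  \sign B_p-\sign B_{p-1}\ =\ (-1)^p\,(\dim V^p-\dim V^{p-1}),
  \qquad 0\leq p\leq k/2,
\end{equation}
where $V^{-1}=0$. The polarizing elements form an open cone. A
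\emph{framing} is a basis $T_1,\dots,T_r$ of $V^1_\R$ all of whose
combinations with positive coefficients polarize $V$. A framed module is
\emph{rational} if all of these data, including the $T_j$, are defined
over $\Q$.

Given a framed module, set $N_j:=L_{T_j}$ and
$F^a:=\oplus_{p\leq k-a}V^p$. Then
\begin{equation}\label{eq:orbit}
  \theta(z)\ :=\ \exp\Bigl(\sum_{j=1}^r z_jN_j\Bigr)\cdot F
\end{equation}
is a nilpotent orbit of weight $k$, polarized by the form
$(-1)^p\CB(u,v)$, $u\in V^p$ (the convention of \cite{CF} differs by an
overall sign). By \cite[Prop.~3.3]{CF}, one obtains in this way exactly
the maximally unipotent nilpotent orbits whose limiting mixed Hodge
structure is of Hodge-Tate type and split over $\R$.

Let $\fp$ be the space of self-adjoint endomorphisms of $V$ of degree
one which kill $e$. We identify $\beta\in\Z^r$ with the linear form on
$V^1$ such that $\beta(T_j)=\beta_j$, and put $q_j=e^{2\pi iz_j}$ and
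$q^\beta=q_1^{\beta_1}\cdots q_r^{\beta_r}$.

\begin{definition}
  A \emph{formal deformation} of a framed module $V$ is a series
  $\Gamma=\sum_{\beta\in\N^r\setminus\{0\}}\Gamma_\beta\,q^\beta$, with
  $\Gamma_\beta\in\fp$, such that the operators
  \begin{equation}\label{eq:quantum}
    N_j+q_j\frac{\partial\Gamma}{\partial q_j},\qquad j=1,\dots,r,
  \end{equation}
  commute. It is a \emph{deformation} if it converges near $q=0$. We say
  that $V$ is \emph{rigid} if its only deformation is $\Gamma=0$.
\end{definition}

The operator \eqref{eq:quantum} is quantum multiplication by $T_j$.
Deformations are the quantum potentials $\phi_0+\phi_\hbar$ of
\cite[Def.~3.4]{CF} in another notation: the two are related by
$\CB(\Gamma u,v)=2\pi i\,\partial_u\partial_v\phi_\hbar$ for $u\in V^p$
and $v\in V^{k-1-p}$, and the commutation of \eqref{eq:quantum} is the
graded WDVV equation. The following is \cite[Thm.~4.1]{CF}; the map
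called $\Gamma_{-1}$ in its proof is our $\Gamma/2\pi i$.

\begin{theorem}[Cattani--Fernandez]\label{th:CF}
  The deformations of a framed module $V$ are in bijection with the
  germs of polarized variations of Hodge structure over a punctured
  polydisk $(\Delta^*)^r$ which have nilpotent orbit \eqref{eq:orbit}
  and are written in canonical coordinates. The deformation $\Gamma=0$
  corresponds to the nilpotent orbit itself.
\end{theorem}

Canonical coordinates always exist \cite[Prop.~2.4]{CF}. Hence $V$ is
rigid if and only if every variation with nilpotent orbit $\theta$
becomes equal to $\theta$ after a change of coordinates.

\section{Characteristic variety}
\label{sec:char}

The following definition adapts the notion of characteristic variety of
a differential system \cite{BCG} to the equations of the last section.

\begin{definition}
  For a nonzero linear form $\beta$ on $V^1$, let
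  \begin{equation*}
    \fc(\beta)\ :=\ \{G\in\fp\ :\ [L_x,G]=0\text{ for all }
    x\in\ker\beta\}.
  \end{equation*}
  The \emph{characteristic variety} $\Xi(V)\subset\PP^{r-1}$ is the set
  of points $[\beta]$ with $\fc(\beta)\neq0$.
\end{definition}

The vectors $\beta(x')x-\beta(x)x'$ span $\ker\beta$. Thus $\fc(\beta)$
is the space of solutions of
$\beta(x')[L_x,G]-\beta(x)[L_{x'},G]=0$, a linear system whose
coefficients are linear in $\beta$. It follows that $\Xi(V)$ is Zariski
closed, and that $\fc(\beta)$ is defined over $\Q$ when $V$ and $\beta$
are.

\begin{theorem}\label{th:char}
  Let $V$ be a framed Frobenius module.
  \begin{enumerate}
  \item A formal deformation is determined by those coefficients
    $\Gamma_\beta$ for which $[\beta]\in\Xi(V)$.
  \item If $\beta\in\N^r\setminus\{0\}$, $G\in\fc(\beta)$, and $\psi$ is
    a convergent series in one variable with $\psi(0)=0$, then
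    $\psi(q^\beta)\,G$ is a deformation.
  \item $V$ is rigid if and only if $\Xi(V)$ contains no point $[\beta]$
    with $\beta\in\N^r\setminus\{0\}$. In that case $V$ has no nonzero
    formal deformation either.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Comparing coefficients of $q^\beta$, we see that the operators
  \eqref{eq:quantum} commute if and only if
  \begin{equation}\label{eq:recursion}
    \beta(x')[L_x,\Gamma_\beta]-\beta(x)[L_{x'},\Gamma_\beta]\ =\
    -\sum_{\alpha+\gamma=\beta}\alpha(x)\gamma(x')\,
    [\Gamma_\alpha,\Gamma_\gamma]
  \end{equation}
  for all $\beta$ and all $x,x'\in V^1$. Suppose that two formal
  deformations $\Gamma$, $\Gamma'$ differ, and let $\beta$ have least
  total degree among the exponents where they do. The right side of
  \eqref{eq:recursion} is the same for both, so
  $\Gamma_\beta-\Gamma'_\beta$ is a nonzero element of $\fc(\beta)$.
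  This proves (1). For the series in (2), both sides of
  \eqref{eq:recursion} vanish. Finally, (3) follows from (1) and (2).
\end{proof}

\begin{example}\label{ex:low}
  If $k\leq2$ then $\fp=0$, and $V$ is rigid. If $k=3$, then for every
  $\beta$ the operator $G\in\fp$ with $\CB(Gx,x')=\beta(x)\beta(x')$ on
  $V^1$ lies in $\fc(\beta)$. So $\Xi(V)=\PP^{r-1}$, and $V$ is never
  rigid.
\end{example}

\begin{example}
  Let $X$ be a projective Calabi-Yau manifold with $h^{2,0}=0$, and
  frame $V=\oplus H^{p,p}(X)$ by integral nef classes. The small quantum
  product defines a formal deformation in which $\CB(\Gamma_\beta u,v)$
  is the two-point Gromov-Witten invariant $\langle u,v\rangle_{0,\beta}$
  \cite[Ch.~8]{CoK}. By Theorem~\ref{th:char}, all of these invariants
  are determined by the cup product and by the invariants of the curve
  classes lying on $\Xi(V)$.
\end{example}

In higher weights we will control $\Xi(V)$ through the quadratic
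relations of $V$. Let $A$ be a graded commutative algebra generated by
$A^1$. We say that two linear forms $\beta$, $\lambda$ on $A^1$ are
\emph{apolar} in $A$ if there is a linear form $\omega$ on $A^2$ with
\begin{equation}\label{eq:apolar}
  \omega(xx')\ =\ \beta(x)\lambda(x')+\lambda(x)\beta(x')
  \quad\text{for all }x,x'\in A^1.
\end{equation}

\begin{lemma}\label{le:apolar}
  Let $V$ be cyclic of weight $k\geq4$, let $0\neq G\in\fc(\beta)$, and
  let $p$ be the least degree such that $G(V^p)\neq0$. Then
  $1\leq p\leq(k-1)/2$, and:
  \begin{enumerate}
  \item There is $0\neq c\in V^{p+1}$ such that
    $G(x_1\cdots x_p)=\beta(x_1)\cdots\beta(x_p)\,c$ for all
    $x_i\in V^1$.
  \item For each $v\in V^{k-p-2}$ there is a form $\lambda_v$, apolar to
    $\beta$, such that $\lambda_v(x)=\CB(xc,v)$ for all
    $x\in\ker\beta$.
  \item $\beta$ is apolar to some nonzero form. If $p\geq2$, it is
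    apolar to itself.
  \end{enumerate}
  If $V$, $\beta$, $G$ and $v$ are rational, so are $c$ and the forms in
  (2) and (3).
\end{lemma}

\begin{proof}
  We have $p\geq1$ because $Ge=0$. We have $p\leq k-1-p$ because the
  restrictions of $G$ to $V^p$ and to $V^{k-1-p}$ are adjoint.

  Choose $t\in V^1$ with $\beta(t)=1$, rational if $V$ and $\beta$ are,
  and write $x=x_0+\beta(x)t$ with $x_0\in\ker\beta$. The operator $G$
  commutes with multiplication by $x_0$ and kills $t^i$ for $i<p$.
  Expanding the product gives (1), with $c=G(t^p)$; and $c\neq0$ because
  products span $V^p$. In the same way,
  \begin{equation*}
    G(t^{p-1}xx')\ =\ \beta(x)\,x'_0c+\beta(x')\,x_0c
    +\beta(x)\beta(x')\,G(t^{p+1}).
  \end{equation*}
  So (2) holds with $\omega(u)=\CB(G(t^{p-1}u),v)$ and
  $\lambda_v(x)=\CB\bigl(x_0c+\frac12\beta(x)G(t^{p+1}),v\bigr)$.

  If $p\geq2$, the linear map $u\mapsto G(t^{p-2}u)$ on $V^2$ sends
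  $xx'$ to $\beta(x)\beta(x')c$, so $\beta$ is apolar to itself. It
  remains to treat the case where $p=1$ and all $\lambda_v$ vanish. Then
  $\ker\beta$ annihilates $c$, whence
  \begin{equation*}
    \CB(x_1\cdots x_{k-2},c)\ =\
    \beta(x_1)\cdots\beta(x_{k-2})\,\CB(t^{k-2},c).
  \end{equation*}
  The last factor is nonzero since $\CB$ is nondegenerate. The linear
  form $u\mapsto\CB(t^{k-4}u,c)$ on $V^2$ now shows that $\beta$ is
  apolar to itself.
\end{proof}

\begin{proposition}\label{prop:four}
  Let $V$ be cyclic of weight $4$. Then $[\beta]\in\Xi(V)$ if and only
  if $\beta$ is apolar to a nonzero form.
\end{proposition}

\begin{proof}
  One implication is Lemma~\ref{le:apolar}(3). For the other, suppose
  that \eqref{eq:apolar} holds with $\lambda\neq0$, so that
  $\omega\neq0$. Let $c\in V^2$ and $b\in V^3$ be the $\CB$-duals of
  $\omega$ and $\beta$. Define $Gx=\beta(x)c$ on $V^1$, $Gu=\omega(u)b$
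  on $V^2$, and $G=0$ in the other degrees. Then $0\neq G\in\fp$. For
  $x\in\ker\beta$ we have $Gx=0$, $xb=0$ and $xc=\lambda(x)b$. The first
  two identities show that $[L_x,G]$ vanishes on $V^0$ and $V^2$. The
  third gives $G(xx')=\lambda(x)\beta(x')b=x\,G(x')$ for $x'\in V^1$.
  Hence $G\in\fc(\beta)$.
\end{proof}

\begin{example}
  Let $V=\C[\xi_1,\dots,\xi_4]/(\xi_1^2,\dots,\xi_4^2)$, which is
  polarized by the positive combinations of the $\xi_i$. Two forms are
  apolar exactly when $\beta(\xi_i)\lambda(\xi_i)=0$ for all $i$. With
  the framing $T_j=\xi_j$, the module is therefore not rigid. Now embed
  a totally real quartic field in $V^1_\R=\R^4$, and frame $V$ by a
  totally positive basis of this field. A nonzero $\beta\in\Z^4$ is then
  of the form $\Tr(b\,\cdot)$, and the $\beta(\xi_i)$ are the conjugates
  of $b$. None of them vanishes, so $V$ is rigid. Thus rigidity depends
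  on the monodromy lattice, and not only on the real nilpotent orbit.
\end{example}

\section{Polarized algebras}
\label{sec:algebras}

In this section and the next, vector spaces and algebras are over $\Q$
unless stated otherwise. We will place a given graded algebra in the
middle degrees of a polarized Frobenius module. The outer degrees are
supplied by a number field, which, as in the last example, contributes
no rational apolar forms.

\begin{definition}\label{def:admissible}
  Let $k\geq4$. Let $R$ be a graded commutative algebra generated by a
  finite-dimensional space $U=R^1$, let $0\neq h\in U$, and let $g$ be a
  linear form on $R^k$. For $2\leq p\leq k/2$ define a form on $R^p$ by
  $g_p(a,b):=g(h^{k-2p}ab)$. The triple $(R,h,g)$ is \emph{admissible}
  if the $g_p$ are nondegenerate, $g_2$ is positive definite, and
  \begin{equation*}
    \sign g_p-\sign g_{p-1}\ =\ (-1)^p(\dim R^p-\dim R^{p-1}),\qquad
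    3\leq p\leq k/2.
  \end{equation*}
\end{definition}

Fix an admissible triple. For $2\leq p\leq k-2$ let $\bar R^p$ be the
quotient of $R^p$ by $\{a: g(aR^{k-p})=0\}$. Thus $\bar R^p=R^p$ for
$2\leq p\leq k/2$.

Choose a totally real number field $K$ of degree $r>\dim U+2$; the real
subfield of a suitable cyclotomic field will do. Since $K$ is dense in
$K\otimes\R=\R^r$, there is $\eta\in K$ with $\Tr\eta>0$ which has one
positive and $r-1$ negative conjugates. Choose also a linear surjection
$\pi\colon K\to U$ with $\pi(1)=h$. Let
\begin{equation*}
  \rho_p\colon\Sym^p_\Q K\to K\oplus R^p
\end{equation*}
be the map whose first component is multiplication in $K$ and whose
second component is induced by $\pi$. For a rational $\epsilon>0$, define
a linear form $f$ on $\Sym^kK$ by composing $\rho_k$ with
$(a',a'')\mapsto\Tr(\eta a')+\epsilon\,g(a'')$. Finally, put
\begin{equation*}
  V^p\ :=\ \Sym^pK\big/\{a: f(a\cdot\Sym^{k-p}K)=0\},\qquad
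  \CB(a,b):=f(ab).
\end{equation*}
This is Macaulay's construction of a Gorenstein algebra from a form; see
\cite{IK}. Let $w\in V^1$ be the class of $1\in K$.

\begin{proposition}\label{prop:glue}
  For sufficiently small $\epsilon>0$ the following hold.
  \begin{enumerate}
  \item $V^1=K$, and $\rho_p$ induces an isomorphism
    $V^p\cong K\oplus\bar R^p$ for $2\leq p\leq k-2$.
  \item $V$ is a cyclic Frobenius module of weight $k$, polarized by
    $w$.
  \item Two nonzero rational forms on $V^1$ are apolar in $V$ if and
    only if they factor through $\pi$ and are apolar in $R$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We first check that $\rho_p$ is onto for $p\geq2$. Suppose that the
  linear form $(a',a'')\mapsto\Tr(ba')+\omega(a'')$ vanishes on its
  image. Evaluate it on the product of $x_1,\dots,x_p$, where
  $0\neq x_1\in\ker\pi$, $x_2$ is arbitrary and the other factors equal
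  $1$. We get $\Tr(bx_1x_2)=0$, so $b=0$. Then $\omega=0$ because $U$
  generates $R$.

  For $2\leq p\leq k-2$ both $\rho_p$ and $\rho_{k-p}$ are onto. As the
  form $\tau(x,x'):=\Tr(\eta xx')$ is nondegenerate, this gives
  $V^p\cong K\oplus\bar R^p$. The forms attached to $w$ are
  \begin{gather*}
    B_0=\Tr\eta+\epsilon\,g(h^k),\qquad
    B_1(x,x')=\tau(x,x')+\epsilon\,g\bigl(h^{k-2}\pi(x)\pi(x')\bigr),\\
    B_p=\tau\oplus\epsilon\,g_p\quad(2\leq p\leq k/2).
  \end{gather*}
  For small $\epsilon$, $B_0$ is positive and $B_1$ is nondegenerate on
  $K$, with the same signature $2-r$ as $\tau$. Hence $V^1=K$, and
  \eqref{eq:signature} holds for $p=0,1$. For $p\geq2$ it is the
  admissibility of the triple. This proves (1) and (2).

  By (1), rational forms $\beta$, $\lambda$ are apolar in $V$ if and
  only if
  \begin{equation*}
    \beta(x)\lambda(x')+\lambda(x)\beta(x')\ =\
    \Tr(bxx')+\omega\bigl(\pi(x)\pi(x')\bigr)
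  \end{equation*}
  for some $b\in K$ and some linear form $\omega$ on $R^2$. The left
  side has rank at most $2$. If $b\neq0$, the right side has rank at
  least $r-\dim U>2$. So $b=0$, and $\beta(x)\lambda+\lambda(x)\beta=0$
  for $x\in\ker\pi$. Whether or not the nonzero forms $\beta$ and
  $\lambda$ are proportional, this forces $\beta(x)=\lambda(x)=0$, and
  (3) follows.
\end{proof}

\section{Rational points}
\label{sec:points}

We can now state and prove the main result.

\begin{theorem}\label{th:main}
  Let $k\geq4$ and let $Y\subset\PP^n$ be a closed subscheme defined
  over $\Q$. There is a cyclic, rational, framed Frobenius module $V$ of
  weight $k$, computable from equations for $Y$, with the following
  properties.
  \begin{enumerate}
  \item $V$ is rigid if and only if $Y(\Q)=\emptyset$.
  \item If $k\geq5$, there is a bijection $y\mapsto[\beta_y]$ from
    $Y(\Q)$ onto the set of rational points of $\Xi(V)$, where each
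    $\beta_y$ is a primitive vector of positive integers.
  \item If $k$ is odd, each $\fc(\beta_y)$ is spanned by one operator
    $G_y$, and the deformations of $V$ are exactly the convergent series
    \begin{equation}\label{eq:solutions}
      \Gamma\ =\ \sum_{y\in Y(\Q)}\psi_y(q^{\beta_y})\,G_y,
    \end{equation}
    where the $\psi_y$ are arbitrary power series in one variable without
    constant term.
  \end{enumerate}
\end{theorem}

By Theorem~\ref{th:CF}, the series \eqref{eq:solutions} list all the
polarized variations of Hodge structure with the nilpotent orbit of $V$.

We may assume $n\geq1$. Let $S_d$ be the space of rational forms of
degree $d$ in $X_0,\dots,X_n$, and put $\nu:=X_0^2+\dots+X_n^2$. Choose
an even $d\geq k+3$ so large that $Y$ is the zero set of a subspace
$J\subset S_d$. We will use twice the following description of the
Veronese variety: a nonzero linear form $\ell$ on $S_d$ such that
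$\ell(s)\ell(s')$ depends only on the product $ss'$ is a multiple of
evaluation at a point of $\PP^n(\Q)$.

The next three lemmas prepare the case $k\geq5$. Put
\begin{equation*}
  E\ :=\ S_d\oplus\sqrt2\,J\ \subset\ \Q(\sqrt2)[X_0,\dots,X_n],
\end{equation*}
so that $\dim E\geq k+4$. Let $E^m$ be the $\Q$-span of the products of
$m$ elements of $E$, and set
\begin{equation}\label{eq:R}
  R^p:=E^{2p},\qquad U:=R^1=E^2,\qquad h:=\nu^d\in U.
\end{equation}

\begin{lemma}\label{le:g}
  There is a linear form $g$ on $R^k$ such that $(R,h,g)$ is admissible
  and the form $(u,v)\mapsto g(uv)$ on $E^k$ is nondegenerate.
\end{lemma}

\begin{proof}
  Let $\Sigma$ be the disjoint union of two unit spheres of $\R^{n+1}$,
  one for each real embedding of $\Q(\sqrt2)$. Each $E^m\otimes\R$ is a
  space of functions on $\Sigma$. Since $h=1$ on $\Sigma$, the spaces
  $R^p_\R$ increase with $p$. Let $m=\lfloor k/2\rfloor$. Point
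  evaluations span the dual of each of these spaces, so we may choose
  finite subsets $\Sigma_2\subset\dots\subset\Sigma_m$ of $\Sigma$ such
  that the restriction maps $R^p_\R\to\R^{\Sigma_p}$ are isomorphisms.
  Put $\Sigma_1=\emptyset$ and, for $\delta>0$,
  \begin{equation*}
    g(a)\ :=\ \sum_{p=2}^m(-\delta)^p
    \sum_{s\in\Sigma_p\setminus\Sigma_{p-1}}a(s).
  \end{equation*}
  On $R^p_\R=\R^{\Sigma_p}$, the form $g_p$ is, up to an error
  $O(\delta^{p+1})$, diagonal with entry $(-\delta)^i$ at the points of
  $\Sigma_i\setminus\Sigma_{i-1}$, $i\leq p$. For small $\delta$ it is
  therefore nondegenerate, with the signature required in
  Definition~\ref{def:admissible}.

  The real forms $g$ satisfying that definition thus make up a nonempty
  open set. The discriminant of $g(uv)$ on $E^k$ is a polynomial in $g$.
  It is not identically zero, because integration over $\Sigma$ gives a
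  positive definite form. Hence some rational $g$ satisfies both
  conditions.
\end{proof}

We fix such a $g$.

\begin{lemma}\label{le:cancel}
  Let $M\subset E$ have codimension at most $2$, and let $c\in R^m$ with
  $2m<k$. If $g(abc\,R^{k-m-1})=0$ for all $a,b\in M$, then $c=0$.
\end{lemma}

\begin{proof}
  Choose $0\neq s\in E^{k-2m-1}$. Since $sE^{k-1}\subset R^{k-m-1}$, the
  subspaces $Msc$ and $ME^{k-1}$ of $E^k$ are orthogonal for the
  nondegenerate form $g(uv)$. The space $E^k/ME^{k-1}$ is a quotient of
  $\Sym^k(E/M)$, so its dimension is at most $k+1$. Therefore
  $\dim Msc\leq k+1<\dim M$. All of these spaces lie in a polynomial
  ring, so $sc=0$ and $c=0$.
\end{proof}

The last lemma is the classical injectivity of the Kulkarni--Nomizu
product.

\begin{lemma}\label{le:KN}
  Let $\beta$, $\lambda$ be nonzero forms on $U$ which are apolar in
  $R$, and let $M$ be the radical of the bilinear form $\beta(ab)$ on
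  $E$. Then $M$ has codimension at most $2$, and $\lambda(ab)=0$ for
  $a,b\in M$.
\end{lemma}

\begin{proof}
  By \eqref{eq:apolar}, the expression
  $\beta(ab)\lambda(a'b')+\lambda(ab)\beta(a'b')$ is symmetric in
  $a,b,a',b'\in E$. For $a,b\in M$, exchanging $b$ and $a'$ gives
  $\lambda(ab)\beta(a'b')=0$, so $\lambda(ab)=0$.

  Let $\{a_i\}$ be an orthogonal basis for $\beta(ab)$, and write
  $b_i=\beta(a_i^2)$ and $\lambda_{ij}=\lambda(a_ia_j)$. For distinct
  indices $i,j,l$ the same symmetry gives
  \begin{equation*}
    b_i\lambda_{jl}=0,\qquad b_i\lambda_{jj}+b_j\lambda_{ii}=0.
  \end{equation*}
  Suppose that $b_1,b_2,b_3\neq0$. The first equation kills the
  off-diagonal entries of $\lambda$. The second makes any two of the
  numbers $\lambda_{ii}/b_i$, $i\leq 3$, opposite, so these vanish; and
  then it kills all diagonal entries. This contradicts $\lambda\neq0$.
\end{proof}

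\begin{proof}[Proof of Theorem~\ref{th:main}]
  Suppose first that $k\geq5$. Let $V$ be the module which
  Proposition~\ref{prop:glue} attaches to the triple of
  Lemma~\ref{le:g}. Since $\pi(w)=\nu^d$, there is an open convex cone
  $\CC\subset V^1_\R$ around $w$ consisting of polarizing elements $x$
  for which $\pi(x)$ is positive on $\Sigma$. We frame $V$ by any basis
  of $K$ contained in $\CC$.

  Let $y\in Y(\Q)$, written with coprime integer coordinates. Because
  $J$ vanishes at $y$, evaluation at $y$ takes rational values on $R$.
  By Proposition~\ref{prop:glue}(1), for $p\leq k/2$ there is a linear
  form $\chi_y$ on $V^p$ such that
  \begin{equation*}
    \chi_y(x_1\cdots x_p)\ =\ \pi(x_1)(y)\cdots\pi(x_p)(y).
  \end{equation*}
  The numbers $\chi_y(T_j)$ are positive. Let $\beta_y$ be the primitive
  vector of positive integers proportional to them. Since
  $S_{2d}\subset U$, distinct points $y$ give distinct points
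  $[\beta_y]$. Define $G_y\in\fp$ by
  \begin{equation*}
    \CB(G_yu,v)\ =\ \chi_y(u)\chi_y(v),\qquad u\in V^p,\
    v\in V^{k-1-p},
  \end{equation*}
  when both degrees are at most $k/2$, and by $\CB(G_yu,v)=0$
  otherwise. Then $G_y\neq0$. For $x\in\ker\beta_y$ we have $G_yL_x=0$
  and, taking adjoints, $L_xG_y=0$. Hence $G_y\in\fc(\beta_y)$.

  Conversely, let $\beta$ be rational and let $G$ be a nonzero rational
  element of $\fc(\beta)$. Take $p$, $c$ and $\lambda_v$ as in
  Lemma~\ref{le:apolar}. By part (3) of that lemma,
  Proposition~\ref{prop:glue}(3) and Lemma~\ref{le:KN}, the form $\beta$
  factors through $U$, and the radical $M$ of $\beta(ab)$ has
  codimension at most $2$ in $E$. We claim that
  \begin{equation}\label{eq:middle}
    2p+2\ \geq\ k.
  \end{equation}
  Suppose not. Then $p+2\leq k-2$, because $k\geq5$. So
  \begin{equation*}
    c=(c',c'')\in V^{p+1}=K\oplus R^{p+1},\qquad
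    V^{p+2}=K\oplus\bar R^{p+2}.
  \end{equation*}
  Let $a,b\in M$, and let $x\in K$ satisfy $\pi(x)=ab$. Then
  $\beta(x)=0$. For rational $v$, the form $\lambda_v$ either is zero or
  satisfies the hypotheses of Proposition~\ref{prop:glue}(3) and
  Lemma~\ref{le:KN}; in both cases $\lambda_v(x)=0$. By
  Lemma~\ref{le:apolar}(2) we get $xc=0$, that is,
  \begin{equation*}
    xc'=0\ \text{ in }K,\qquad g(abc''R^{k-p-2})=0.
  \end{equation*}
  We may take $x\neq0$, so $c'=0$; and $c''=0$ by
  Lemma~\ref{le:cancel}. This contradicts $c\neq0$ and proves
  \eqref{eq:middle}.

  In particular $p\geq2$, so $\beta$ is apolar to itself in $V$, hence
  in $R$. Thus $\beta(ab)\beta(a'b')$ is symmetric in its four
  arguments, and the form $\beta(ab)$ has rank one:
  \begin{equation*}
    \beta(ab)\ =\ \kappa\,\ell(a)\ell(b),\qquad a,b\in E,
  \end{equation*}
  with $\kappa\in\Q^\times$ and $\ell$ rational. For $P\in J$, the
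  relation $(\sqrt2P)^2=2P^2$ gives $\ell(\sqrt2P)^2=2\,\ell(P)^2$. As
  both values of $\ell$ are rational, both are zero. So $\ell$ is
  nonzero on $S_d$, where it is a multiple of evaluation at a point
  $y\in\PP^n(\Q)$. This point lies on $Y$ since $\ell(J)=0$, and
  $[\beta]=[\beta_y]$ since also $\ell(\sqrt2J)=0$. We have proved (2),
  and (1) follows for $k\geq5$ from Theorem~\ref{th:char}.

  Now let $k$ be odd. By \eqref{eq:middle} and Lemma~\ref{le:apolar},
  $p=(k-1)/2$. Being self-adjoint, $G$ vanishes in all degrees other
  than $p$. By Lemma~\ref{le:apolar}(1), the symmetric form $\CB(Gu,v)$
  on $V^p$ vanishes whenever $\chi_y(u)=0$, so $G$ is a multiple of
  $G_y$. As $\fc(\beta_y)$ is defined over $\Q$, it is spanned by $G_y$.
  Moreover $G_yG_{y'}=0$ for all $y,y'$, by degree. Hence every series
  \eqref{eq:solutions} makes both sides of \eqref{eq:recursion} vanish.
  Conversely, let $\Gamma$ be a deformation, and assume inductively that
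  its coefficients of total degree less than that of $\beta$ are as in
  \eqref{eq:solutions}. The right side of \eqref{eq:recursion} is then
  zero, so $\Gamma_\beta\in\fc(\beta)$. By (2), $\Gamma_\beta$ vanishes
  unless $\beta$ is a multiple of some $\beta_y$, in which case it is a
  multiple of $G_y$. This proves (3).

  We turn to $k=4$. The algebra \eqref{eq:R} is not suitable here: a
  difference of two squares factors, so by Proposition~\ref{prop:four}
  points of degree two would also give rational points of $\Xi(V)$. To
  exclude them we use a totally real cubic field $K_3$, with trace
  $\Tr_3$. Let
  \begin{equation*}
    U\ :=\ \{(u,v)\in(S_d\otimes K_3)^{\oplus2}\ :\
    u+v\in S_d+J\otimes K_3\},
  \end{equation*}
  and let $R$ be the $\Q$-algebra generated by $U$ in the product of two
  copies of $K_3[X_0,\dots,X_n]$. Put $h=(\nu^{d/2},\nu^{d/2})$ and, for
  $(u,v)\in R^4$,
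  \begin{equation*}
    g(u,v)\ :=\ \Tr_3\int_{[0,1]^{n+1}}(u+v).
  \end{equation*}
  The form $g_2$ is positive definite, so the triple is admissible. Let
  $V$ be the associated module. Fix an embedding $K_3\subset\R$, and
  frame $V$ by a basis of $K$ so close to $w$ that both components of
  each $\pi(T_j)$ are positive on the unit sphere.

  If $y\in Y(\Q)$, then $\beta(u,v):=u(y)+v(y)$ and
  $\lambda(u,v):=\Tr_3(u(y)-v(y))$ are nonzero forms on $U$ with
  rational values. Their product is $\Tr_3(u(y)^2-v(y)^2)$, so they are
  apolar in $R$. Also $\beta(\pi(T_j))>0$ for all $j$. By
  Propositions~\ref{prop:glue} and~\ref{prop:four} and
  Theorem~\ref{th:char}, $V$ is not rigid.

  Conversely, if $V$ is not rigid, then Theorem~\ref{th:char},
  Lemma~\ref{le:apolar} and Proposition~\ref{prop:glue} give two nonzero
  rational forms which are apolar in $R$. Every linear form on $R^2$ can
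  be written as $(u,v)\mapsto\Tr_3(\omega(u)+\omega'(v))$, where
  $\omega$, $\omega'$ are $K_3$-linear forms on $S_{2d}\otimes K_3$. So
  there are $\omega$, $\omega'$ for which the symmetric form
  \begin{equation*}
    \Phi\bigl((u,v),(u',v')\bigr)\ :=\
    \Tr_3\bigl(\omega(uu')+\omega'(vv')\bigr)
  \end{equation*}
  has rank $1$ or $2$ on $U$. The subspace $U_0\subset U$ defined by
  $u+v\in J\otimes K_3$ is a $K_3$-vector space. The rank of $\Phi$ on
  $U_0$ is three times that of the $K_3$-bilinear form
  $\omega(uu')+\omega'(vv')$, which must therefore vanish on $U_0$.
  Pairing $(u,-u)$ with $(u',-u')$, and then with $(P,0)$ for $P\in J$,
  we find
  \begin{equation*}
    \omega'=-\omega,\qquad\omega(J\cdot S_d)=0.
  \end{equation*}
  In particular $\omega\neq0$. The subspace $D=\{(u,-u)\}$ is isotropic
  for $\Phi$, so its image in the quotient of $U$ by the radical of
  $\Phi$ has dimension at most one. Hence $D^\perp$ has codimension at
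  most one in $U$. For $s\in S_d$, the vector $(s,0)$ lies in $D^\perp$
  if and only if $\omega(s\cdot S_d)=0$. Compose $\omega$ with a
  $\Q$-linear map $K_3\to\Q$ so as to obtain a nonzero form $\omega_0$
  on $S_{2d}$. Then $\omega_0(ss')$ has rank one on $S_d$, and so
  $\omega_0$ is a multiple of evaluation at a point $y\in\PP^n(\Q)$.
  Since $\omega_0(P^2)=0$ for $P\in J$, this point lies on $Y$. This
  proves (1) for $k=4$.

  Finally, each of the choices of $g$, $\eta$, $\pi$, $\epsilon$ and the
  $T_j$ consists of finitely many rational numbers, subject to explicit
  semialgebraic conditions. These can be tested by Tarski's algorithm,
  and we have shown that they can be met. An exhaustive search therefore
  computes $V$.
\end{proof}

\begin{example}
  Take $k=5$. If $Y$ is Selmer's curve $3X_0^3+4X_1^3+5X_2^3=0$, the
  nilpotent orbit of $V$ is rigid. If $Y$ is a smooth curve of genus at
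  least two then, by Faltings' theorem, the variations with this limit
  depend on finitely many functions of one variable. If $Y$ is an
  elliptic curve, they depend on infinitely many exactly when its
  Mordell-Weil rank is positive.
\end{example}

\section{Undecidability}
\label{sec:undecidable}

A rational framed Frobenius module is specified by finitely many
rational numbers, so one may ask for an algorithm which decides whether
it is rigid. For $k\leq3$ this is settled by Example~\ref{ex:low}.
Recall that Hilbert's tenth problem over $\Q$ asks for an algorithm which
decides whether a polynomial with integer coefficients has a rational
zero.

\begin{theorem}\label{th:H10}
  Fix $k\geq4$. Deciding whether a rational framed Frobenius module of
  weight $k$ is rigid is equivalent to Hilbert's tenth problem over
  $\Q$. The same is true if only cyclic modules are considered.
\end{theorem}

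\begin{proof}
  By Theorem~\ref{th:char}, $V$ fails to be rigid exactly when the
  equations $G\in\fc(\beta)$ have a rational solution with $G\neq0$,
  $\beta_j\geq0$ and $\sum\beta_j=1$. Writing each $\beta_j$ as a sum of
  four squares, and requiring some linear combination of the entries of
  $G$ to equal $1$, we turn this into a system of polynomial equations
  over $\Q$. The sum of their squares is a single equation.

  For the converse we use a device of R.~M.~Robinson; see \cite{Smo}.
  Given a polynomial $P(X_1,\dots,X_n)$, let $\tilde P(X_0,\dots,X_n)$
  be its homogenization, and define $Y\subset\PP^{n+6}$ by
  \begin{equation*}
    \tilde P=0,\qquad A^2-2B^2=X_0^2,\qquad
    X_1^2+\dots+X_n^2+W_1^2+\dots+W_4^2=A^2.
  \end{equation*}
  A rational solution with $X_0=0$ has $A=B=0$, and then all of its
  coordinates vanish. So a point of $Y(\Q)$ gives a rational zero of
  $P$. Given a rational zero of $P$, put $X_0=1$, take a solution of
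  Pell's equation with $A$ large, and find the $W_i$ by Lagrange's
  theorem. Thus $P$ has a rational zero if and only if
  $Y(\Q)\neq\emptyset$, and Theorem~\ref{th:main} applies.
\end{proof}

The preprint \cite{OAI} proves that no algorithm decides whether a
polynomial with integer coefficients has a rational zero. This also
follows from the theorem of Bhargava and Burungale \cite{BB} that $\Z$
is Diophantine in $\Q$. The next statement is the only one in this paper
which depends on these works.

\begin{corollary}
  Let $k\geq4$. No algorithm decides whether a rational, maximally
  unipotent nilpotent orbit of weight $k$ is the limit of a polarized
  variation of Hodge structure other than a reparametrization of itself.
  Moreover, the least degree in which a nonrigid module $V$ admits a
  quantum correction is not bounded by any computable function of $V$.
\end{corollary}

\begin{proof}
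  The first assertion follows from Theorems~\ref{th:CF}
  and~\ref{th:H10}. A computable bound would reduce rigidity to the
  computation of finitely many spaces $\fc(\beta)$.
\end{proof}

\begin{remark}
  For odd $k\geq5$, the classical unsolvability of Hilbert's tenth
  problem over $\Z$ \cite{Mat} already shows that the following question
  is undecidable: given $V$ and a rational class $x\in V^1$, does some
  deformation have a coefficient $\Gamma_\beta\neq0$ with $\beta(x)=1$?

  To see this, take $Y=\{\tilde P=0\}\subset\PP^n$. In \eqref{eq:R} we
  have $U=S_{2d}\oplus\sqrt2\,JS_d$. Choose a lattice $\Lambda\subset K$
  which $\pi$ maps onto the sum of the integral forms in $S_{2d}$ and a
  lattice in the second summand. The open cone $\CC$ contains a basis of
  $\Lambda$, which we use as the framing. The exponents in
  \eqref{eq:solutions} are then the positive integer multiples of the
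  forms $\chi_y$. If $\pi(x)=X_0^{2d}$, one of them takes the value $1$
  on $x$ if and only if some $y\in Y(\Q)$ has $y_0=\pm1$, that is, if
  and only if $P$ has an integer zero.
\end{remark}

\end{document}
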